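\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing after removing a small set]{On Gromov's non-squeezing theorem after removing a small set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sackel, Song, Varolgunes and Zhu proved that if the complement of a closed set $E$ in a $4$-ball embeds symplectically into a cylinder of smaller radius, then $E$ has lower Minkowski dimension at least $2$. We deduce this from the ordinary non-squeezing theorem, using a product of two area-preserving maps of discs. The proof also gives the bound for Hausdorff dimension, and it works in every dimension $2n\geq 4$. We also write down a formula for their embedding which shows that the bound is attained.
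\end{abstract}

\maketitle

\section{Introduction}

Equip $\R^{2n}=\C^n$ with coordinates $z_j=x_j+iy_j$ and the symplectic form $\omega=\sum dx_j\wedge dy_j$. For $A>0$, the ball and the cylinder of capacity $A$ are
$$B^{2n}(A)=\{z\in\C^n\mid \pi|z|^2<A\},\qquad Z^{2n}(A)=B^2(A)\times\C^{n-1}.$$
The following classical statement is the only result of symplectic topology used in our proofs.

\begin{theorem}[Gromov \cite{Gro85}]\label{thm:gromov}
If $B^{2n}(A)$ embeds symplectically into $Z^{2n}(a)$, then $A\leq a$.
\end{theorem}

The obstruction can disappear once part of the ball is discarded. By a theorem of Katok \cite{Kat73}, the discarded part may even have arbitrarily small volume. Sackel, Song, Varolgunes and Zhu \cite{SSVZ} therefore measured it by its dimension:

\begin{center}
\fbox{\parbox{0.8\textwidth}{\centering
Given $R>1$, how low can the dimension of a closed set $E$ be if $B^{2n}(\pi R^2)\setminus E$ embeds symplectically into $Z^{2n}(\pi)$?}}
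\end{center}

For $n=2$ they proved a constructive result and a matching obstructive one, which is their main theorem. We give elementary proofs of both.

\subsection{The constructive bound}

Let $L=B^4(2\pi)\cap\{y_1=y_2=0\}$, a Lagrangian disc, and put
$$\mathcal{E}(\pi,4\pi)=\left\{(w_1,w_2)\in\C^2\;\middle|\;|w_1|^2+\tfrac14|w_2|^2<1\right\},\qquad \mathcal{C}=\mathcal{E}(\pi,4\pi)\cap\{w_2=0\}.$$

\begin{theorem}[{\cite[Theorem 1.3]{SSVZ}}]\label{thm:construct}
There is a symplectomorphism from $B^4(2\pi)\setminus L$ onto the subset $\mathcal{E}(\pi,4\pi)\setminus\mathcal{C}$ of $Z^4(\pi)$.
\end{theorem}

So a set of dimension $2$ suffices when $R\leq\sqrt2$. Brendel's appendix to \cite{SSVZ} extends this range to $R<\sqrt3$ by another construction. The original proof of Theorem \ref{thm:construct} identifies $\mathbb{CP}^2$ with a compactified disc cotangent bundle of $\mathbb{RP}^2$, building on Oakley--Usher \cite{OU16}, Biran \cite{Bir01} and Opshtein \cite{Ops07}. Ours is a computation in polar coordinates.

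\subsection{The obstructive bound}

Our main purpose is to give a simpler proof of the following.

\begin{theorem}[{\cite[Theorem 1.4]{SSVZ}}]\label{thm:main}
If $R>1$, the set $E\subset\R^4$ is closed, and there is a symplectic embedding $B^4(\pi R^2)\setminus E\hookrightarrow Z^4(\pi)$, then $E$ has lower Minkowski dimension at least $2$.
\end{theorem}

The only earlier proof we know is the one in \cite{SSVZ}. It constructs a foliation by holomorphic curves away from $E$. The sharp waist inequality of Gromov \cite{Gro03} and Akopyan--Karasev \cite{AK17} then provides a fiber with a large neighborhood, and this is compared with the Heintze--Karcher bound \cite{HK78} for tubes around minimal surfaces.

We dispense with all three steps by finding a large ball that avoids $E$. Write $\mathcal{H}^2$ for two-dimensional Hausdorff measure.

\begin{theorem}\label{thm:avoid}
Let $n\geq2$ and $0<a<A$. If $E$ is a relatively closed subset of $B^{2n}(A)$ with $\mathcal{H}^2(E)=0$, then $B^{2n}(a)$ embeds symplectically into $B^{2n}(A)\setminus E$.
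\end{theorem}

A set of lower Minkowski dimension less than $2$ has $\mathcal{H}^2$-measure zero, so Theorem \ref{thm:main} follows from Theorems \ref{thm:gromov} and \ref{thm:avoid}. So does its analogue for $n>2$, which was left open in \cite[Section 6.1]{SSVZ}; see Corollary \ref{cor:dimension}.

Here is the idea for $n=2$. The projections $K_1,K_2$ of $E$ to the two complex axes have area zero. They may still separate the plane, so a large disc cannot in general avoid either of them. However, $E$ misses a generic product $\Sigma_1\times\Sigma_2$ of two tightly wound spirals, since such a product has codimension $2$. In the $j$th plane we lay out a disc as a ribbon along $\Sigma_j$, and we pinch the ribbon down towards $\Sigma_j$ wherever it meets $K_j$. This costs almost no area. A point of $E$ in the product of the two ribbons would have both coordinates in pinched parts. It would then be very close to $\Sigma_1\times\Sigma_2$, which is impossible.

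The individual devices are standard. Embedding balls by products of planar maps that control $|z|^2$, as in Lemma \ref{lem:strip}, is a method of Traynor \cite{Tra95}, developed by Schlenk \cite{Sch05}. Thin necks come from the folding construction of Lalonde--McDuff \cite{LM95} and also appear in \cite[Section 5]{SSVZ}. Area-preserving spirals are used, for instance, by Pelayo--V\~u Ng\d{o}c \cite{PV16}. Swoboda--Ziltener \cite{SZ13} showed that a set of $\mathcal{H}^2$-measure zero can itself be squeezed, and Guggisberg--Ziltener \cite{GZ24} used general position to displace sets of vanishing Hausdorff measure from rectifiable ones. What we add is the use of the surface $\Sigma_1\times\Sigma_2$ to place the necks in the two factors compatibly.

In Biran's language \cite{Bir01}, Theorem \ref{thm:avoid} says that $E$ is not a barrier. The corresponding fact for finite unions of complex hyperplanes is proved by Haim-Kislev--Hind--Ostrover \cite{HHO23}; see also McDuff--Polterovich \cite{MP94}. It is conjectured in \cite{GZ24} for closed, countably $(n-1)$-rectifiable sets, and Theorem \ref{thm:avoid} contains the case $n=2$ of that conjecture.

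\begin{remark}\label{rem:content}
The two proofs refine Theorem \ref{thm:main} in different directions. The original one yields the explicit bound $\pi(R^2-1)$ for the lower Minkowski content of $E$, in a uniform version that is then applied to Lipschitz embeddings \cite[Theorem 3.1 and Section 5]{SSVZ}. We show that the content is positive, but we do not recover that estimate. On the other hand, we obtain $\mathcal{H}^2(E)>0$. This does not follow from any lower bound on Minkowski content, since a countable compact set can have infinite content.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes definitions and builds the planar maps. Theorems \ref{thm:avoid} and \ref{thm:main} are proved in Section \ref{sec:obstruction}. Section \ref{sec:construction}, which is independent of these, proves Theorem \ref{thm:construct}. Two questions are raised in Section \ref{sec:questions}.

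\section{Preliminaries}\label{sec:prelim}

For $X\subset\R^m$, let $N_t(X)$ be the set of points at distance less than $t$ from $X$. Write $\Vol_m$ for Lebesgue measure and $\alpha_l=\pi^{l/2}/\Gamma(\frac l2+1)$. The lower Minkowski content and dimension of a bounded set $X$ are
$$\underline{\mathcal{M}}_s(X)=\liminf_{t\to0^+}\frac{\Vol_m(N_t(X))}{\alpha_{m-s}t^{m-s}},\qquad \underline{\dim}_{\mathcal{M}}(X)=\sup\{s\in[0,m]\mid\underline{\mathcal{M}}_s(X)>0\}.$$
In Theorem \ref{thm:main} only the part of $E$ inside the ball matters, and we will bound the dimension of that part.

Call $X$ \emph{null} if $\mathcal{H}^2(X)=0$. This means that $X$ has countable covers $\{U_k\}$ with $\sum_k(\operatorname{diam}U_k)^2$ arbitrarily small. Subsets, countable unions and Lipschitz images of null sets are null. Hence so are their images under smooth maps and their preimages under local diffeomorphisms, these maps being defined on open subsets of Euclidean spaces. A null subset of the plane has area zero.

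\begin{lemma}\label{lem:content}
Let $m\geq2$. If a bounded set $X\subset\R^m$ is not null, then $\underline{\mathcal{M}}_2(X)>0$, and so $\underline{\dim}_{\mathcal{M}}(X)\geq2$.
\end{lemma}

\begin{proof}
Take a maximal family of points of $X$ at mutual distances at least $2t$, and let $N$ be their number. The open balls of radius $t$ about them are disjoint and lie in $N_t(X)$. The balls of radius $2t$ cover $X$, and their squared diameters add up to
$$16Nt^2\leq\frac{16\Vol_m(N_t(X))}{\alpha_m t^{m-2}}.$$
Since $X$ is not null, the left side has a positive lower bound independent of $t$.
\end{proof}

\subsection{Discs in a half-strip}

Let $\Pi=(0,\infty)\times(0,1)\subset\R^2$. The next lemma is well known \cite{Tra95,Sch05}, but we include a proof.

\begin{lemma}\label{lem:strip}
For all $a,\epsilon>0$ there is a symplectic embedding $\tau=(\tau_1,\tau_2)\colon B^2(a)\to\Pi$ with $\tau_1(z)\leq\pi|z|^2+\epsilon$.
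\end{lemma}

\begin{proof}
The map $z\mapsto(\pi|z|^2,\frac1{2\pi}\arg z)$ is a symplectomorphism from $\C\setminus[0,\infty)$ onto $\Pi$. So it suffices to move the disc off the ray $[0,\infty)$ while increasing $\pi|z|^2$ by at most $\epsilon$.

Fix a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $0<\kappa\leq1$ the vector field
$$V(x,y)=\left(-\frac{\chi(x/\kappa)}{1+y^2/\kappa^4},\ \kappa\,\chi'(x/\kappa)\arctan(y/\kappa^2)\right)$$
is divergence-free and bounded uniformly in $\kappa$. Let $\phi$ be its flow at time $r=\sqrt{a/\pi}$. Since $V=(-1,0)$ on the ray, $\phi$ maps $[r,\infty)$ onto $[0,\infty)$. Thus $\phi(B^2(a))$ misses the ray.

Up to time $r$, trajectories starting in the disc stay in a bounded set independent of $\kappa$. Along them,
$$\frac{d}{dt}|z|^2=2\langle V,z\rangle\leq2\kappa+\pi\kappa\|\chi'\|_\infty|y|.$$
Hence $\pi|\phi(z)|^2\leq\pi|z|^2+\epsilon$ on $B^2(a)$ when $\kappa$ is small.
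\end{proof}

\subsection{Pinched spirals}

For $\delta>0$, define on the half-plane $\{(u,v)\mid u+\delta v>0\}$ the map
$$S(u,v)=\sqrt{\frac{u+\delta v}{\pi}}\;e^{-2\pi iu/\delta}.$$
It has three properties.
\begin{enumerate}
\item[(S1)] It is symplectic, because $S^*\omega=d(u+\delta v)\wedge d(-u/\delta)=du\wedge dv$. In particular it is a local diffeomorphism.
\item[(S2)] It is injective on each strip $\{c<v<c+1\}$ in its domain. Indeed, if $S(u,v)=S(u',v')$, then $v'-v=(u-u')/\delta\in\Z$.
\item[(S3)] It satisfies $|S(u,v)-S(u,v')|\leq\sqrt{\delta|v-v'|/\pi}$, because $|\sqrt b-\sqrt{b'}|\leq\sqrt{|b-b'|}$.
\end{enumerate}
For $c\in(0,1)$ let
$$\Sigma_c=\{S(u,c)\mid u\geq0\}.$$
This spiral is a closed subset of $\C$, since $|S(u,c)|\to\infty$ as $u\to\infty$.

\begin{proposition}\label{prop:pinch}
Let $K\subset\C$ be compact, and let $0<\delta\leq\epsilon$ satisfy $\Vol_2(N_{\sqrt\delta}(K))<\epsilon$. For all $a,t>0$ and $c\in(0,1)$ there is a symplectic embedding $\psi\colon B^2(a)\to\C$ such that, for every $z\in B^2(a)$:
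\begin{enumerate}
\item[(a)] $\pi|\psi(z)|^2\leq\pi|z|^2+4\epsilon$;
\item[(b)] if $\psi(z)\in K$, then $\psi(z)\in N_t(\Sigma_c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The places to be pinched form the compact set
$$T=\{u\geq0\mid S(u,v)\in K\text{ for some }v\in[c,c+1]\}.$$
By (S3), $S$ maps $T\times(c,c+1)$ into $N_{\sqrt\delta}(K)$. By (S1) and (S2), it does so injectively and preserving area. Therefore $\Vol_1(T)<\epsilon$.

Choose $\eta\in(0,1)$ with $\delta\eta<t^2$. Take a smooth function $g\colon\R\to[\eta,1]$ equal to $\eta$ on $T$ and to $1$ outside a neighborhood of $T$ of measure less than $\epsilon$. Then $G(u)=\int_0^ug$ is a diffeomorphism of $(0,\infty)$, and $G(u)\geq u-\epsilon$. The map
$$F(u,v)=\left(G(u),\frac{v-c}{g(u)}\right)$$
has Jacobian $1$ and takes the pinched strip $\{u>0,\ c<v<c+g(u)\}$ diffeomorphically onto $\Pi$. With $\tau$ from Lemma \ref{lem:strip}, set
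$$\psi=S\circ F^{-1}\circ\tau.$$
This is a symplectic embedding by (S1) and (S2).

Write $(u,v)=F^{-1}(\tau(z))$. Since $G(u)=\tau_1(z)$ and $v<2$,
$$\pi|\psi(z)|^2=u+\delta v\leq\tau_1(z)+\epsilon+2\delta\leq\pi|z|^2+4\epsilon,$$
which is (a). If $\psi(z)\in K$, then $u\in T$, so $0<v-c<\eta$. Now (S3) gives $|\psi(z)-S(u,c)|<t$, which is (b).
\end{proof}

Note that the error in (a) does not depend on $t$. We may therefore choose $t$ last, as small as we need.

\section{An obstruction from balls avoiding the removed set}\label{sec:obstruction}

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Fix $\epsilon>0$ with $a+8\epsilon<A$. Let $K\subset\C^2$ be the image of the compact set $E\cap\overline{B^{2n}(a+8\epsilon)}$ under $z\mapsto(z_1,z_2)$, and let $K_1,K_2\subset\C$ be the two coordinate projections of $K$. All three sets are compact and null. In particular $K_1$ and $K_2$ are compact sets of area zero, so we can fix $\delta\in(0,\epsilon]$ with
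$$\Vol_2(N_{\sqrt\delta}(K_j))<\epsilon,\qquad j=1,2.$$
Define $S$ and the spirals $\Sigma_c$ using this $\delta$.

\smallskip
\textbf{Claim}: There are $c_1,c_2\in(0,1)$ and $t>0$ such that
\begin{equation}\label{eq:miss}
K\cap\big(N_t(\Sigma_{c_1})\times N_t(\Sigma_{c_2})\big)=\emptyset.
\end{equation}

Since $S\times S$ is a local diffeomorphism, $(S\times S)^{-1}(K)$ is null. Its image under $(u_1,v_1,u_2,v_2)\mapsto(v_1,v_2)$ thus has area zero, and omits some point $(c_1,c_2)\in(0,1)^2$. The compact set $K$ is then disjoint from the closed set $\Sigma_{c_1}\times\Sigma_{c_2}$, hence at positive distance from it. This proves the claim.

\smallskip
For $j=1,2$, let $\psi_j$ be the embedding that Proposition \ref{prop:pinch} provides for $K_j$, $c_j$ and the above $a,\delta,\epsilon,t$. Define a symplectic embedding of $B^{2n}(a)$ by
$$\Psi(z_1,\dots,z_n)=\big(\psi_1(z_1),\psi_2(z_2),z_3,\dots,z_n\big).$$
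By (a), its image lies in $B^{2n}(a+8\epsilon)\subset B^{2n}(A)$.

Suppose that $\Psi(z)\in E$. Then $(\psi_1(z_1),\psi_2(z_2))\in K$, so $\psi_j(z_j)\in K_j$ for both $j$. By (b), $\psi_j(z_j)\in N_t(\Sigma_{c_j})$ for both $j$, contradicting \eqref{eq:miss}. Hence the image of $\Psi$ avoids $E$.
\end{proof}

Theorem \ref{thm:main} is contained in the case $n=2$, $r=1$ of the next statement.

\begin{corollary}[Hausdorff and Minkowski dimension]\label{cor:dimension}
Let $n\geq2$ and $R>r>0$, and let $E\subset\R^{2n}$ be closed. If $B^{2n}(\pi R^2)\setminus E$ embeds symplectically into $Z^{2n}(\pi r^2)$, then $E'=E\cap B^{2n}(\pi R^2)$ satisfies
$$\mathcal{H}^2(E')>0\qquad\text{and}\qquad\underline{\mathcal{M}}_2(E')>0.$$
Thus its Hausdorff and lower Minkowski dimensions are both at least $2$.
\end{corollary}

\begin{proof}
Choose $a$ with $\pi r^2<a<\pi R^2$. If $E'$ were null, Theorem \ref{thm:avoid} would give symplectic embeddings
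$$B^{2n}(a)\hookrightarrow B^{2n}(\pi R^2)\setminus E\hookrightarrow Z^{2n}(\pi r^2),$$
contradicting Theorem \ref{thm:gromov}. So $E'$ is not null, and Lemma \ref{lem:content} applies.
\end{proof}

\section{A formula for squeezing the complement of a Lagrangian disc}\label{sec:construction}

On $\R^4\setminus\{y_1=y_2=0\}$, introduce coordinates $\rho>0$, $\varphi\in\R/2\pi\Z$ and $p,M\in\R$ by
$$y_1+iy_2=\rho e^{i\varphi},\qquad x_1+ix_2=-\left(p+\frac{iM}{\rho}\right)e^{i\varphi}.$$
Then $x_1\,dy_1+x_2\,dy_2=-p\,d\rho-M\,d\varphi$, and so
\begin{equation}\label{eq:polar}
\omega=d\rho\wedge dp+d\varphi\wedge dM.
\end{equation}
On the half-disc $D=\{(\rho,p)\mid\rho>0,\ \rho^2+p^2<2\}$, define the positive functions
$$s=\sqrt{2-\rho^2-p^2},\qquad h=\rho s.$$
Since $|z|^2=\rho^2+p^2+M^2/\rho^2$, we have
\begin{equation}\label{eq:ball}
B^4(2\pi)\setminus L=\{(\rho,p,\varphi,M)\mid(\rho,p)\in D,\ |M|<h(\rho,p)\}.
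\end{equation}
We first make the level sets of $h$ round.

\begin{lemma}\label{lem:sigma}
The map $\sigma=(1-s^2+ips)/\sqrt{1+h}$ is a symplectomorphism from $D$ onto the open unit disc, and $|\sigma|^2=1-h$.
\end{lemma}

\begin{proof}
Put $\zeta=1-s^2+ips$. Then $|\zeta|^2=1-s^2(2-s^2-p^2)=1-h^2$, which gives $|\sigma|^2=1-h$. The map $\zeta$ is a diffeomorphism from $D$ onto the open unit disc, with inverse given by
$$s=\sqrt{1-\Re\zeta},\qquad p=\frac{\Im\zeta}{s},\qquad\rho=\frac{\sqrt{1-|\zeta|^2}}{s}.$$
Its Jacobian is $2h$, since $s\,ds=-\rho\,d\rho-p\,dp$ and therefore
$$d(1-s^2)\wedge d(ps)=-2s^2\,ds\wedge dp=2h\,d\rho\wedge dp.$$
Next, $\zeta=\sigma\sqrt{2-|\sigma|^2}$. As a function of $\sigma$, this is a radial diffeomorphism of the open unit disc, with Jacobian $d|\zeta|^2/d|\sigma|^2=2-2|\sigma|^2=2h$. By the chain rule, $\sigma$ is a diffeomorphism with Jacobian $1$.
\end{proof}

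\begin{proof}[Proof of Theorem \ref{thm:construct}]
On the set \eqref{eq:ball}, define
$$w_1=\sigma(\rho,p)\,e^{2i\varphi},\qquad w_2=\sqrt{2(h-M)}\;e^{i\varphi}.$$
Since $h=1-|w_1|^2$, the condition $|M|<h$ becomes $0<|w_2|^2<4(1-|w_1|^2)$. These inequalities define $\mathcal{E}(\pi,4\pi)\setminus\mathcal{C}$. The map $(w_1,w_2)$ is a diffeomorphism onto that set, with inverse
$$\varphi=\arg w_2,\qquad(\rho,p)=\sigma^{-1}(w_1e^{-2i\varphi}),\qquad M=1-|w_1|^2-\tfrac12|w_2|^2.$$
Finally, Lemma \ref{lem:sigma} gives
\begin{align*}
\tfrac i2\,dw_1\wedge d\bar w_1&=\tfrac i2\,d\sigma\wedge d\bar\sigma+d|\sigma|^2\wedge d\varphi=d\rho\wedge dp-dh\wedge d\varphi,\\
\tfrac i2\,dw_2\wedge d\bar w_2&=d(h-M)\wedge d\varphi.
\end{align*}
The sum of these two forms is \eqref{eq:polar}.
\end{proof}

\begin{remark}
If the ball is viewed inside $\mathbb{CP}^2$, then $h$ and $\pm M$ are the norm and one component of the moment map of the standard $\mathrm{SO}(3)$-action. So the formula expresses the same geometry as \cite{OU16} and \cite[Section 4]{SSVZ}. Gutt--Usher \cite{GU19} use action-angle coordinates for the analogous system to find an ellipsoid in $S^2\times S^2$.
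\end{remark}

\section{Further questions}\label{sec:questions}

\subsection{Area of the removed set}

The Gromov width of a $2n$-dimensional symplectic manifold is the supremum of the numbers $a$ for which $B^{2n}(a)$ embeds symplectically into it. Normalize $\mathcal{H}^2$ to agree with area on planes. Remark \ref{rem:content} suggests the following.

\begin{question}
Is the Gromov width of $B^4(A)\setminus E$ at least $A-\mathcal{H}^2(E)$ for every closed set $E$?
\end{question}

Proposition \ref{prop:pinch} allows $K$ to have positive area. The difficulty lies in \eqref{eq:miss}: the disc $L$, for example, meets every product $\Sigma_{c_1}\times\Sigma_{c_2}$ once $\delta$ is small.

\subsection{The threshold in higher dimensions}

Our argument relies on projections to planes having area zero, and so it stops at dimension $2$ for every $n$. The discussion in \cite[Section 6.1]{SSVZ} and the conjecture in \cite{GZ24} leave room for more.

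\begin{question}
For $n>2$, does Theorem \ref{thm:avoid} remain true under the weaker hypothesis that $E$ has zero $n$-dimensional Hausdorff measure?
\end{question}

\end{document}
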